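\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\slashed{D}}
\newcommand{\N}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A priori estimates and spinorial bubbles]{A priori estimates and spinorial bubbles for the super-Liouville equation with a Yamabe type term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the super-Liouville equation with a spinorial Yamabe type term $F|\psi|^4$ on a closed spin surface. We bound the function part from above, modulo the conformal group on the sphere, in terms of $\|F\|_{L^\infty}$ and the spinor energy alone. This determines all local masses and gives the energy identity for the function, with no continuity assumption on $F$. No such bound holds for the spinor: every closed spin surface carries a fixed $C^1$ coefficient that admits spinorial bubbling at bounded energy. On the sphere the coefficient can be smooth, and singularities of the second type occur with both local masses $0$ and $4\pi$.
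\end{abstract}
\maketitle

\section{Introduction}

Conformally invariant equations on surfaces lose compactness through bubbling, and a basic problem is to decide which bubbles can form. For the Liouville equation, the theory goes back to Brezis--Merle \cite{BM}, Li--Shafrir \cite{LS} and Li \cite{Li}. Jost--Wang--Zhou \cite{JWZ} coupled this equation to a spinor. For their super-Liouville equation, the blow-up value $4\pi$ and its consequences through the Gauss--Bonnet formula are due to Jost--Wang--Zhou--Zhu \cite{JWZZ}, and a pointwise estimate is due to Jost--Zhou--Zhu \cite{JZZ}. See \cite{HZ} for the opposite sign of the coupling and \cite{LZ} for a boundary problem.

Let $(M,g)$ be a closed connected surface with a spin structure, Gauss curvature $K_g$ and Dirac operator $\D$. On $S^2$ we always take the round metric. Liu and Wei \cite{LW} introduced the functional
\[
L(u,\psi)=\int_M\Big(\frac12|\nabla u|^2+K_gu-e^{2u}+\la\D\psi,\psi\ra+e^u|\psi|^2+F|\psi|^4\Big),
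\]
whose critical points solve
\begin{equation}\label{eq}
\begin{cases}
-\Delta u=2e^{2u}-e^u|\psi|^2-K_g,\\
\D\psi=-e^u\psi-2F|\psi|^2\psi.
\end{cases}
\end{equation}
For bounded $F$, solutions are understood in $\mathcal X=W^{2,4/3}\times W^{1,4/3}$. The spinor then lies in every $L^p$, $p<\infty$ (see \cite{W}), so the usual elliptic regularity applies. The system is conformally invariant. In particular, for a M\"obius map $\Phi$ of $S^2$, the pair
\[
u_\Phi=u\circ\Phi+\log|\Phi'|,\qquad \psi_\Phi=|\Phi'|^{1/2}\Phi^*\psi
\]
solves \eqref{eq} with coefficient $F\circ\Phi$.

A point $p$ is \emph{singular} for a sequence of solutions if $u_n^++|\psi_n|$ is unbounded in every neighbourhood of $p$. Following \cite{LW}, it is of the \emph{first type} if $\max u_n-2\log(1+\max|\psi_n|)$ is bounded below, the maxima being taken over a small fixed disc about $p$. Otherwise it is of the \emph{second type}. The \emph{local mass} is
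\[
m(p)=\lim_{r\to0}\lim_{n\to\infty}\int_{B_r(p)}\big(2e^{2u_n}-e^{u_n}|\psi_n|^2\big).
\]
For a fixed $F\in C^1$ and bounded $\int(e^{2u_n}+|\psi_n|^4)$, Liu and Wei proved energy identities for both components. They showed that $m(p)=4\pi$ at points of the first type and $m(p)\in\{0,4\pi\}$ at points of the second type \cite[Theorems 1.5--1.8]{LW}. Their proof uses a Pohozaev identity containing $\nabla F$, and it does not decide whether points of the second type exist.

Our first result is an a priori estimate which requires no regularity of $F$. We write $\bar u$ for the mean of $u$.

\begin{thm}\label{t1}
Let $(u,\psi)$ solve \eqref{eq} with $\|F\|_{L^\infty}+\int_M|\psi|^4\le\Lambda$. There is $C=C(M,g,\Lambda)$ such that the following hold.
\begin{itemize}
\item[(1)] If $M$ has genus at least two, then $\|u\|_{W^{2,2}}\le C$.
\item[(2)] If $M$ is a torus, then $u\le C$, $\|u-\bar u\|_{W^{2,2}}\le C$ and $C^{-1}e^{\bar u}\le\int_M|\psi|^2\le Ce^{\bar u}$.
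\item[(3)] If $M=S^2$, then $\|u_\Phi\|_{W^{2,2}}\le C$ for some M\"obius map $\Phi$.
\end{itemize}
\end{thm}

This gives a complete description of the function part of a blow-up sequence.

\begin{thm}\label{t2}
Let $(u_n,\psi_n)$ solve \eqref{eq} with coefficients $F_n$, where $\|F_n\|_{L^\infty}+\int_M|\psi_n|^4\le\Lambda$. Along a subsequence, exactly one of the following holds.
\begin{itemize}
\item[(a)] $u_n$ converges uniformly to a function $u$. Then $m\equiv0$ and $\int e^{2u_n}\to\int e^{2u}$.
\item[(b)] $M$ is a torus, $u_n\to-\infty$ uniformly, and $\psi_n\to0$ in $L^2$. Then $m\equiv0$.
\item[(c)] $M=S^2$, and there are $x_n\to p$ and $\lambda_n\to0$ such that
\begin{equation}\label{pt}
\Big|u_n(x)-\log\frac{\lambda_n}{\lambda_n^2+\dist(x,x_n)^2}\Big|\le C\quad\text{on }S^2.
\end{equation}
Then $m(p)=4\pi$ and $m=0$ elsewhere. For suitable M\"obius maps $\Phi_n$, we have $(u_n)_{\Phi_n}\to v$ uniformly and $(\psi_n)_{\Phi_n}\rightharpoonup\phi$ in $W^{1,4/3}$, and
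\[
e^{2u_n}\,dM\rightharpoonup\Big(\int_{S^2}e^{2v}\Big)\delta_p.
\]
The pair $(v,\phi)$ solves \eqref{eq} with a weak-$*$ limit of $F_n\circ\Phi_n$ as coefficient. This is the constant $F(p)$ if $F_n$ converges uniformly to a continuous $F$.
\end{itemize}
\end{thm}

Thus every singular point is of the second type and has mass zero, with at most one exception, which can occur only on the sphere. For a fixed $C^1$ coefficient, this count can also be deduced from \cite{LW} and Gauss--Bonnet, as in \cite{JWZZ}. The estimates, and the passage to varying measurable coefficients, do not follow in that way.

\begin{rem}
On a flat torus with the trivial spin structure, take $F=-1/4$, any constant $u$, and a parallel spinor with $|\psi|^2=2e^u$. These pairs solve \eqref{eq}. Hence (b) occurs, and the bound on $\int|\psi|^4$ cannot be dropped from Theorem \ref{t1}. The solutions with $\psi=0$ on $S^2$ show that $\Phi$ is needed in (3).
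\end{rem}

One would like the spinor to be compact too, modulo the conformal group, at least for a fixed regular $F$. We show that this fails on every surface.

\begin{thm}\label{t3}
There is $F\in C^\infty(S^2)$, as close to $1$ in $C^\infty$ as we wish, for which \eqref{eq} has two sequences of smooth solutions with $\int|\psi_n|^4\to4\pi$ and the following properties.
\begin{itemize}
\item[(1)] Along the first, $u_n$ converges uniformly, and $|\psi_n|^4$ concentrates at two singular points of the second type with mass $0$.
\item[(2)] The second has a singular point of the second type with mass $4\pi$. One Liouville bubble and four spinorial Yamabe type bubbles form at this point.
\end{itemize}
\end{thm}

\begin{thm}\label{t4}
Let $M$ have positive genus, with any metric and any spin structure. There is a positive function $F$, of class $C^{1,\alpha}$ for every $\alpha<1$, for which \eqref{eq} has solutions $(u_n,\psi_n)$ and $(u_0,\psi_0)$ such that $u_n\to u_0$ uniformly and
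\[
|\psi_n|^4\,dM\rightharpoonup|\psi_0|^4\,dM+2\pi\delta_p\quad\text{for some }p\in M.
\]
\end{thm}

In all these examples the conformal invariant $\sup e^{-u_n}|\psi_n|^2$ tends to infinity, so M\"obius maps cannot restore compactness. In particular, the alternative ``$0$ or $4\pi$'' of \cite{LW} cannot be sharpened, even for smooth $F$. We do not decide whether spinorial bubbling at bounded energy is possible for constant $F$, or for smooth $F$ in positive genus.

We close with some comments on the proofs.
\begin{itemize}
\item[(1)] Theorem \ref{t1} uses no Pohozaev identity. The Dirac equation serves only to bound $|\psi|^2$ in $W^{1,1}$. This bound excludes the cusps that appear in X.~Chen's work \cite{XC} on metrics with bounded area and $L^2$ curvature. Related bubbling arguments at the threshold $2\pi$ appear in \cite{CL}.
\item[(2)] The examples use a Lyapunov--Schmidt reduction as in \cite{AM}. Placing perturbations at infinitely many scales is an idea from the Yamabe problem \cite{AM,B}. For the uncoupled Dirac equation, it was used by Isobe--Sire--Xu \cite{ISX} with data of finite regularity, and by Wei--Xu \cite{WX} with smooth metrics in dimensions at least $20$. See also the compactness result \cite{LT} in dimensions at least $3$.
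\item[(3)] Our bubbles come in close pairs. On the sphere, their interaction balances the coupling $e^u|\psi|^2$ when their size is exponentially small compared with their distance. This is why $F$ can be smooth.
\end{itemize}

Section \ref{s2} contains the basic lemmas, and Section \ref{s3} proves Theorems \ref{t1} and \ref{t2}. Section \ref{s4} sets up the reduction. Theorems \ref{t3} and \ref{t4} are proved in Sections \ref{s5} and \ref{s6}.

\section{Some basic lemmas}\label{s2}

Let $\Omega\subset\R^2$ be a domain, $u\in W^{2,2}_{loc}(\Omega)$ and $f\ge0$. We call $(u,f)$ \emph{admissible} with constant $A$ if
\[
-\Delta u=2e^{2u}-e^uf
\]
and, for every disc $B_r(y)\subset\Omega$,
\begin{equation}\label{adm}
\int_\Omega(e^{2u}+f^2)\le A,\qquad\int_\Omega\frac{f(x)}{|x-y|}\,dx\le A,\qquad\int_{B_r(y)}|\nabla u|\le Ar.
\end{equation}
These conditions are invariant under $(u,f)\mapsto(u(y+r\,\cdot)+\log r,\ rf(y+r\,\cdot))$.

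\begin{lem}\label{l1}
Under the assumptions of Theorem \ref{t1}, $\|\psi\|_{W^{1,4/3}}\le C$. In a fixed isothermal chart with $g=e^{2\sigma}|dx|^2$, the pair $(u+\sigma,e^\sigma|\psi|^2)$ is admissible with a constant depending only on $\Lambda$, $(M,g)$ and the chart.
\end{lem}
\begin{proof}
The Gauss--Bonnet formula gives
\begin{equation}\label{GB}
\int_M\big(2e^{2u}-e^u|\psi|^2\big)=2\pi\chi(M).
\end{equation}
By Cauchy--Schwarz, $\int e^{2u}\le C$. Hence $\|\Delta u\|_{L^1}\le C$, and Green's formula gives the last bound in \eqref{adm}. Next,
\[
\|\D\psi\|_{L^{4/3}}\le\big(\|e^u\|_{L^2}+2\Lambda\|\psi\|_{L^4}^2\big)\|\psi\|_{L^4}\le C.
\]
So $\psi$ is bounded in $W^{1,4/3}$, and $|\psi|^2$ is bounded in $W^{1,1}$. The middle bound in \eqref{adm} follows, after a cut-off, from Hardy's inequality $\int_{\R^2}|f|/|x-y|\le\int_{\R^2}|\nabla f|$.
\end{proof}

\begin{lem}\label{l2}
Let $(u,f)$ be admissible on $B_r$.
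\begin{itemize}
\item[(1)] If $re^u\le b$ on $B_r$, then $\osc_{B_{r/2}}u\le C(A,b)$.
\item[(2)] If $\int_{B_r}e^{2u}\le1$, then $\sup_{B_{r/2}}r^2e^{2u}\le C(A)\int_{B_r}e^{2u}$.
\end{itemize}
\end{lem}
\begin{proof}
We may take $r=1$. In (1), $\Delta u$ is bounded in $L^2$ and $\nabla u$ in $L^1$, so the interior $W^{2,2}$ estimate applies to $u$ minus its mean.

For (2), let $-\Delta v=2e^{2u}$ in $B_1$ with $v=0$ on $\partial B_1$. The Brezis--Merle inequality \cite[Theorem 1]{BM} bounds $\int\exp(\theta|v|/\|\Delta v\|_{L^1})$ for each $\theta<4\pi$. Thus $\int e^{4v}\le C$. The function $u-v$ is subharmonic and $(u-v)^+\le e^{2u}$, so $u\le v+C$ on $B_{7/8}$. Therefore $\Delta v$ is bounded in $L^2(B_{7/8})$, and $u\le C$ on $B_{3/4}$. Now (1) and a covering bound the oscillation on $B_{1/2}$, which proves (2).
\end{proof}

Consider a sequence of admissible pairs with the same $A$. After passing to a subsequence, we have weak limits
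\[
\nu_n=e^{2u_n}dx\rightharpoonup\nu,\qquad\mu_n=(2e^{2u_n}-e^{u_n}f_n)dx\rightharpoonup\mu.
\]
The set $S=\{q:\nu(\{q\})\ge1\}$ is finite. By Lemma \ref{l2}, away from $S$ the functions $u_n$ are locally bounded above and have locally bounded oscillation. Along a subsequence, they either converge locally uniformly there, or tend locally uniformly to $-\infty$. In the second case, $\mu$ and $\nu$ are supported on $S$.

The next lemma controls a neck from its outer end. Let $\bar u(r)$ be the mean of $u$ on $\partial B_r$, and put
\[
Y(r)=re^{\bar u(r)},\qquad P(r)=1-\frac1{2\pi}\int_{B_r}(2e^{2u}-e^uf),\qquad Q=(P^-)^2+2Y^2,
\]
where $P^-=\max(-P,0)$.

\begin{lem}\label{l3}
Let $(u,f)$ be admissible on $B_{2r}$, and suppose that $|x|e^u\le1$ for $s\le|x|<2r$. Then $Q(\rho)\le C(A)Q(r)$ for $2s\le\rho\le r$.
\end{lem}
\begin{proof}
Let a dot denote $\rho\,d/d\rho$, and let $h(\rho)=\int_{\partial B_\rho}f$. By Lemma \ref{l2}, the oscillation of $u$ on $\partial B_\rho$ is bounded. Together with Jensen's inequality, this gives
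\[
\dot Y=PY,\qquad\dot P\le-2Y^2+CYh.
\]
Consequently
\[
\dot Q=-2P^-\dot P+4PY^2\ge4(P^-+P)Y^2-2CP^-Yh\ge-ChQ.
\]
Since $\int h\,d\rho/\rho\le\int f/|x|\le A$, Gronwall's inequality finishes the proof.
\end{proof}

\section{Blow-up values and the a priori estimate}\label{s3}

\begin{prop}\label{gap}
For every admissible sequence and every $q\in S$, we have $\mu(\{q\})>2\pi$.
\end{prop}
\begin{proof}
Suppose not. Let $I$ be the infimum of $\nu(\{q\})$ over all counterexamples with the same constant $A$. Choose a counterexample with $q=0$ and $\nu(\{0\})<I+1$.

\medskip\noindent\textbf{Step 1.} \emph{The outermost neck.}
Let $y_n$ be a maximum point of $u_n$ on a small closed disc about $0$. Then $y_n\to0$ and $u_n(y_n)\to\infty$. Choose $r_n\to0$ so slowly that $r_ne^{u_n(y_n)}\to\infty$ and, for discs centred at $y_n$,
\[
\nu_n(B_{4r_n})\to\nu(\{0\}),\qquad\nu_n(B_{4r_n}\setminus B_{r_n/4})\to0,\qquad\mu_n(B_{r_n})\to\mu(\{0\}).
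\]
By Lemma \ref{l2}, $|x-y_n|e^{u_n}\to0$ uniformly for $r_n/2\le|x-y_n|\le2r_n$. Define $Y_n,P_n,Q_n$ with centre $y_n$. Since $\mu(\{0\})\le2\pi$, we have $Q_n(r_n)\to0$.

Let $s_n$ be the least number $s\ge e^{-u_n(y_n)}$ such that
\[
|x-y_n|e^{u_n(x)}\le1\quad\text{for }s\le|x-y_n|\le2r_n.
\]
Then $s_n\le r_n/2$, and Lemma \ref{l3} gives $Q_n(2s_n)\to0$.

\medskip\noindent\textbf{Step 2.} \emph{The concentration splits.}
Put $v_n(x)=u_n(y_n+s_nx)+\log s_n$ on $B_4$. This gives an admissible sequence, with limits $\nu',\mu',S'$. We have $S'\subset\overline B_1$, because $v_n\le0$ outside $B_1$. Since $Y_n(2s_n)\to0$, we have $v_n\to-\infty$ away from $S'$.

As $v_n(0)\ge0$, it follows that $0\in S'$. Hence $v_n(0)=\max v_n\to\infty$, so $s_n>e^{-u_n(y_n)}$ for large $n$. By the minimality of $s_n$, the function $v_n$ vanishes somewhere on $\partial B_1$. So $S'$ also meets $\partial B_1$.

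Finally, $P_n^-(2s_n)\to0$ gives $\sum_{q\in S'}\mu'(\{q\})\le2\pi$. Thus some $q\in S'$ has $\mu'(\{q\})\le2\pi$. Since $S'$ has at least two points, $\nu'(\{q\})\le\nu(\{0\})-1<I$. This is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
On $S^2\subset\R^3$, Hersch's lemma \cite{H} provides a M\"obius map after which the measure $e^{2u}dM$ has its centre of mass at the origin. This does not change $\|F\|_{L^\infty}$ or $\int|\psi|^4$, so we assume this normalization.

We claim that $u\le C$. Otherwise there is a sequence with $\max u_n\to\infty$. By Lemma \ref{l1}, the preceding analysis applies in charts, and $S\ne\emptyset$.

Suppose that $u_n$ converges to a finite limit away from $S$. Form $Y$ from this limit, with centre $q\in S$. By Proposition \ref{gap}, $\dot Y/Y=1-\mu(B_r(q))/2\pi<0$ for small $r$. So $Y$ is bounded below as $r\to0$. By Jensen's inequality, the limit has area at least $2\pi\int Y^2dr/r=\infty$, which is impossible.

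Therefore $u_n\to-\infty$ away from $S$, and \eqref{GB} gives
\[
2\pi\chi(M)=\sum_{q\in S}\mu(\{q\})>2\pi\,\#S.
\]
So $M=S^2$ and $S$ is a single point. Then $\nu$ is a nonzero point mass, contrary to the normalization. This proves the claim.

Now $\Delta u$ is bounded in $L^2$, so $\|u-\bar u\|_{W^{2,2}}\le C$ and $\osc u\le C$. If $\chi(M)\ne0$, then \eqref{GB} bounds $\bar u$ from below. If $\chi(M)=0$, it shows that $e^{\bar u}$ and $\int|\psi|^2$ are comparable.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
In positive genus, (a) or (b) follows from Theorem \ref{t1} and the compact embedding $W^{2,2}\subset C^0$. The masses vanish because their densities are bounded in $L^2$.

On $S^2$, take $\Phi_n$ from Theorem \ref{t1}. The factor $|(\Phi_n^{-1})'|$ is uniformly comparable to $\lambda_n/(\lambda_n^2+\dist(\cdot,x_n)^2)$ for some $x_n\in S^2$ and $\lambda_n\in(0,1]$. This gives \eqref{pt}. If $\lambda_n$ stays away from zero, we are in case (a).

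Otherwise we may assume that $\lambda_n\to0$, $x_n\to p$, and $\Phi_n\to p$ away from one point. The transformed functions converge uniformly. By Lemma \ref{l1}, the transformed spinors converge weakly in $W^{1,4/3}$ and strongly in $L^3$. So we can pass to the limit in \eqref{eq}. The transformed area and mass densities are bounded in $L^2$, so their push-forwards under $\Phi_n$ converge to multiples of $\delta_p$. The multiples are $\int e^{2v}$ and, by \eqref{GB}, $4\pi$.
\end{proof}

\section{Bubbles and a finite dimensional reduction}\label{s4}

The spinor bundle of a surface is a bundle of right modules over the quaternions $\HH$. In a flat chart, spinors take values in $\HH$. We identify $\R^2$ with the span of $\qi,\qj$, so that $\D=\qi\partial_1+\qj\partial_2$, and we use the real product $\la a,b\ra=\operatorname{Re}\bar ab$. Right multiplication by the group $Sp(1)$ of unit quaternions preserves $L$.

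For $a\in\R^2$ and $q\in\HH\setminus\{0\}$, put
\[
U=U_{a,q}(x)=\frac{\lambda+x-a}{\lambda^2+|x-a|^2}\,q,\qquad\lambda=|q|^2.
\]
Direct calculation gives
\[
\D U=-2|U|^2U,\qquad|U|^2=\frac{\lambda}{\lambda^2+|x-a|^2},\qquad\int|U|^4=\pi,\qquad\int|U|^2U=\pi q.
\]
The six \emph{normalized fields} on the parameter space are $\lambda\partial_{a_1}$, $\lambda\partial_{a_2}$ and $q\mapsto qe$ for $e=1,\qi,\qj,\qk$. Any product of them, applied to $U$, is bounded pointwise by $C|U|$, and its gradient by $C\lambda^{-1/2}|U|^2$.

The following nondegeneracy is known \cite{I}. We include a short proof.

\begin{lem}\label{nd}
The solutions $\eta\in L^4(\R^2)$ of $\D\eta+2|U|^2\eta+4\la U,\eta\ra U=0$ are spanned by the six normalized derivatives of $U$.
\end{lem}
\begin{proof}
These derivatives are independent solutions, so it suffices to bound the dimension by six. Take $U=U_{0,1}$ and pass to $S^2$, where the point at infinity is removable for $L^4$ solutions. There $|U|^2=1/2$ and $\D U=-U$, so $U$ is a Killing spinor with $\nabla_XU=\frac12X\cdot U$. The equation becomes $(\D+1)\eta=-2\alpha U$, where $\alpha=2\la U,\eta\ra$.

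For any smooth function $\beta$, we have $(\D+1)(\beta U)=\nabla\beta\cdot U$ and $\D(\nabla\beta\cdot U)=-(\Delta\beta)U$. Hence
\[
-\frac12\int\alpha\Delta\beta=\int\la(\D+1)\eta,\D(\beta U)\ra=\int\alpha\beta.
\]
So $-\Delta\alpha=2\alpha$, which leaves three dimensions for $\alpha$. If $\alpha=0$, then $\eta$ lies in the eigenspace $U\HH$ and is orthogonal to $U$. This leaves three more.
\end{proof}

Let $U_i=U_{x_i,q_i}$ have scales $\lambda_i$ comparable to $\lambda$ and mutual distances at least a fixed multiple of $d$, where $\lambda\ll d\le1$. Put $\ell=\log(1/\lambda)$. On a bounded set, the $L^{4/3}$ norms of $|U_i|$ and $|U_i|^2$ are $O(\lambda^{1/2})$. For $i\ne j$, splitting $\R^2$ into discs of radius comparable to $d$ about $x_i,x_j$ and their complement gives
\begin{equation}\label{e1}
\big\||x-x_i||U_i|^3\big\|_{L^{4/3}}\le C\lambda,\qquad\big\||U_i|^2|U_j|\big\|_{L^{4/3}}\le\frac{C\lambda}d,\qquad\int|U_i|^2|U_j|^2\le\frac{C\lambda^2\ell}{d^2}.
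\end{equation}
Near $x_i$ we have $|\nabla U_j|\le C\lambda^{1/2}d^{-2}$. Replacing $U_j$ by its value at $x_i$ therefore gives
\begin{equation}\label{e2}
\int\la|U_i|^2U_i,U_j\ra=\pi\Big\la q_i,\frac{x_i-x_j}{|x_i-x_j|^2}q_j\Big\ra+O\Big(\frac{\lambda^2\ell}{d^2}\Big).
\end{equation}
By the pointwise bounds above, these estimates, and the expansions derived from them below, may be differentiated along the normalized fields in the $q_i$.

Let $\mathcal Y=L^{4/3}\times L^{4/3}$, and let $\N=L':\mathcal X\to\mathcal Y$ be the map
\[
\N(u,\psi)=\big(-\Delta u+K_g-2e^{2u}+e^u|\psi|^2,\ \ 2\D\psi+2e^u\psi+4F|\psi|^2\psi\big).
\]
Since $\mathcal X\subset C^0\times L^4$, this map is smooth, and its derivatives are bounded on bounded sets in terms of $\|F\|_{L^\infty}$. Each $\N'(w)$ is symmetric and Fredholm of index zero.

We look for solutions near
\[
w=w^0+\Big(0,\zeta\sum_iU_i\Big).
\]
Here $\zeta$ is a fixed cut-off in a flat chart, equal to $1$ near the $x_i$. The \emph{background} $w^0$ runs through a compact smooth finite dimensional family of uniformly bounded pairs. The coefficient $F$ may vary, but stays bounded.

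Let the $T_j$ be a frame of the background family, together with the normalized fields of all the bubbles. Put $Z_j=T_jw^0$ in the first case and $Z_j=(0,\zeta|U_i|^2T_jU_i)$ in the second. With $(\cdot,\cdot)$ the $L^2$ pairing, define
\[
B_w(\varphi,c)=\Big(\N'(w)\varphi-\sum_jc_jZ_j,\ \big((Z_j,\varphi)\big)_j\Big).
\]
Define $B_{w^0}$ in the same way from the background alone. As $\lambda\to0$, we assume the following.
\begin{itemize}
\item[(H1)] $|x_i-x_j|/\lambda\to\infty$ for $i\ne j$, and $F(x_i+\lambda\,\cdot)\to1$ locally uniformly.
\item[(H2)] $B_{w^0}$ has a uniformly bounded inverse.
\item[(H3)] $\N(w)$ and its derivatives of order at most two along certain fields $\partial$ are $O(\varepsilon)$ in $\mathcal Y$, where $\varepsilon\to0$. The $\partial$ are combinations of the $T_j$ whose coefficients are bounded, together with their $T$-derivatives.
\end{itemize}
Condition (H2) holds if the $T_jw^0$ form a basis of $\ker\N'(w^0)$, and it is stable under small perturbations. The bound $\varepsilon$ may depend on the parameters.

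\begin{lem}\label{red}
For small $\lambda$ there is $\varphi=O(\varepsilon)$ in $\mathcal X$, smooth in the parameters, such that $E=L(w+\varphi)$ has the following properties.
\begin{itemize}
\item[(1)] $E-L(w)$ and its $\partial$-derivatives of order at most two are $O(\varepsilon^2)$.
\item[(2)] At a critical point of $E$, the pair $w+\varphi$ solves \eqref{eq}, and $\ker\N'(w+\varphi)$ is isomorphic to the kernel of the Hessian of $E$.
\end{itemize}
If the family $w$ is $Sp(1)$-invariant, so is $E$.
\end{lem}
\begin{proof}
\textbf{Step 1.} \emph{$B_w$ has a uniformly bounded inverse.}
Its index is zero, so it suffices to exclude unit vectors $(\varphi_n,c_n)$ whose images tend to zero. By (H1), up to an operator of norm $o(1)$,
\[
\N'(w)=\N'(w^0)+\sum_iA_i,\qquad A_i(v,\eta)=\big(0,\ 4\zeta^2(|U_i|^2\eta+2\la U_i,\eta\ra U_i)\big).
\]
Rescale the spinor component of $\varphi_n$ at $x_i$ by $\lambda_i$. A weak limit $\eta\in L^4(\R^2)$ satisfies
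\[
2\big(\D\eta+2|U|^2\eta+4\la U,\eta\ra U\big)=\sum_jc_j|U|^2T_jU,\qquad\int|U|^2\la T_jU,\eta\ra=0,
\]
where $j$ runs over the fields of this bubble. Testing with the $T_kU$ shows that these $c_j$ vanish. Lemma \ref{nd} then gives $\eta=0$. By Rellich's theorem and $|U|^2\in L^2$, we get $A_i\varphi_n\to0$ in $\mathcal Y$. Now (H2) gives $(\varphi_n,c_n)\to0$, a contradiction.

\medskip\noindent\textbf{Step 2.} \emph{The reduced function.}
By the contraction principle, the system
\[
\N(w+\varphi)=\sum_jc_jZ_j,\qquad(Z_j,\varphi)=0
\]
has a unique small solution. It is smooth in the parameters and of size $O(\varepsilon)$. Uniqueness gives the $Sp(1)$-invariance. All $T$-derivatives of $w$ and $Z_j$ are bounded. So differentiating the system and using (H3) gives the same bound for two $\partial$-derivatives of $(\varphi,c)$. Part (1) follows from
\[
E-L(w)=\int_0^1\big(\N(w+t\varphi),\varphi\big)\,dt.
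\]

For (2), differentiating the orthogonality conditions gives
\[
T_kE=\sum_jc_j\big[(Z_j,T_kw)-(T_kZ_j,\varphi)\big].
\]
Up to $o(1)$, the matrix in brackets is block diagonal with uniformly positive blocks. Hence $c=0$ at a critical point. At such a point, $\N'(w+\varphi)T_k(w+\varphi)$ is a combination of the $Z_j$. Thus the span of the $T_k(w+\varphi)$ and its complement $\{(Z_j,\cdot)=0\}$ are orthogonal for $L''(w+\varphi)$. This form is the Hessian of $E$ on the first space, and is nondegenerate on the second by Step 1.
\end{proof}

The same proof works in the subspace fixed by an involutive symmetry. It also works for the functional $L_0(\psi)=\int(\la\D\psi,\psi\ra+F|\psi|^4)$, which has no function part.

\section{Second type singularities on the sphere}\label{s5}

We identify $S^2$ with $\R^2\cup\{\infty\}$. Each $U_{a,q}$ extends smoothly to $S^2$, so we take $\zeta=1$. Let $(u_s,0)$, $s\in\R$, be the solutions whose conformal factor relative to the flat metric is
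\[
V_s(x)=\frac{\sqrt2\,e^s}{e^{2s}+|x|^2}.
\]

\begin{prop}\label{ps}
Let $a=(1+3d)\qi$ and $b=(1+2d)\qi$. Suppose that $F\in C^\infty(S^2)$ satisfies $F(-x)=F(x)$, $0\le F\le1$, $|\nabla F|\le1$ in $\R^2$, and $F(a)=F(b)=1$. Suppose also that $F\ge1-e^{-1/d}$ on $B_{d^2}(a)$ and $B_{d^2}(b)$, with equality on their boundaries. For small $d$, uniformly in $F$, the system \eqref{eq} has a solution with
\[
\|u-u_s\|_{L^\infty}+\Big\|\psi-\sum_{i=1}^4U_i\Big\|_{L^4}=o(1).
\]
Here $|s|\le1/10$, two centres tend to $\qi$, two tend to $-\qi$, and all four scales are $O(e^{-1/d})$.
\end{prop}
\begin{proof}
\textbf{Step 1.} \emph{The approximate solution.}
We work with pairs satisfying $u(-x)=u(x)$ and $\qk\psi(-x)\qk^{-1}=\psi(x)$. This symmetry is compatible with $\N$, and it sends $U_{y,q}$ to $U_{-y,\qk q\qk^{-1}}$. Take
\[
x_1\in\overline B_{d^2}(a),\quad x_2\in\overline B_{d^2}(b),\quad q_1=\lambda^{1/2}\xi,\quad q_2=\qi q_1h,\quad\log\frac1\lambda=\frac{\sqrt2\,\tau}d,
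\]
where
\[
\xi\in Sp(1),\qquad h\in\HH,\quad|h-1|\le\tfrac12,\qquad|\tau-1|\le\tfrac1{10},\qquad|s|\le\tfrac1{10}.
\]
Let $U_3,U_4$ be the images of $U_1,U_2$ under the symmetry. Put $W=\sum U_i$ and $w=(u_s,W)$. The range of $\tau$ ensures that
\begin{equation}\label{sc}
\lambda/d\ll e^{-1/d}\ll\lambda^{1/2}.
\end{equation}

Up to a M\"obius map and constant factors, $\N'(u_s,0)$ consists of $-\Delta-2$ and $\D+1/\sqrt2$. The second operator is invertible, since the Dirac eigenvalues of $S^2$ are integers. The kernel of the first consists of the first spherical harmonics, and its symmetric part corresponds to $\partial_su_s$. So (H2) holds, and (H1) is clear.

We have $|F-1|\le e^{-1/d}+|x-x_i|$ for each $i$. By \eqref{e1} and \eqref{sc}, (H3) holds with $\varepsilon=\lambda^{1/2}$ for the derivatives in $\log\lambda$, $s$ and $h$.

\medskip\noindent\textbf{Step 2.} \emph{The reduced energy.}
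The number $L(u_s,0)$ is independent of $s$. Expanding the other terms in the flat metric and using \eqref{e1}, we find
\[
L(w)-L(u_s,0)=\sum_i\int(F-2)|U_i|^4+\sum_{i\ne j}\int(4F-2)\la|U_i|^2U_i,U_j\ra+\int V_s|W|^2+O\Big(\frac{\lambda^2\ell}{d^2}\Big).
\]
The $i$-th term of the first sum is $\pi(F(x_i)-2)+O(\lambda)$. By \eqref{e2} and $x_1-x_2=d\qi+O(d^2)$, the second sum is $-8\pi\lambda d^{-1}\operatorname{Re}h+O(\lambda)$. For the third term,
\[
\int V_s|U_i|^2=2\pi V_s(x_i)\lambda_i\log\frac1{\lambda_i}+O(\lambda),\qquad\int V_s|U_i||U_j|=O\Big(\lambda\log\frac1d\Big)\quad(i\ne j),
\]
and $V_s(x_i)=(\sqrt2\cosh s)^{-1}+O(d)$. Put $\kappa=\tau/\cosh s$. Lemma \ref{red} now gives
\begin{equation}\label{Es}
E=C_0+2\pi\big(F(x_1)+F(x_2)\big)+\frac{4\pi\lambda}d\big(\kappa(1+|h|^2)-2\operatorname{Re}h\big)+o\Big(\frac\lambda d\Big),
\end{equation}
where $C_0$ is constant. The remainder obeys the same bound after at most two derivatives in $\log\lambda$, $s$ and $h$.

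\medskip\noindent\textbf{Step 3.} \emph{A critical point.}
By \eqref{Es}, $E$ is strictly convex in $h$, with an interior minimum at $h=1/\kappa+o(1)$. The minimum value $\tilde E$ is smooth in the remaining parameters, and
\[
\lambda\partial_\lambda\tilde E=\frac{4\pi\lambda}d\big(\kappa-\kappa^{-1}+o(1)\big),\qquad\partial_s\tilde E=-\frac{4\pi\lambda}d\big((\kappa+\kappa^{-1})\tanh s+o(1)\big).
\]
Maximize $\tilde E$ over the remaining parameters, which form a compact set. We have $\kappa>1$ when $\tau=11/10$, and $\kappa<1$ when $\tau=9/10$. Since $\lambda$ decreases with $\tau$, the first formula excludes both faces. The second formula excludes $|s|=1/10$.

If $x_1$ or $x_2$ lies on the boundary of its disc, move them to $a$ and $b$. This increases $\tilde E$ by at least $2\pi e^{-1/d}-O(\lambda/d)$, which is positive by \eqref{sc}. Finally, $Sp(1)$ has no boundary. So the maximum is interior, and Lemma \ref{red} gives the solution.
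\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t3}}]
Fix a smooth radial function $0\le\beta\le1$, supported in $\{1/2<|x|<2\}$ and equal to $1$ on the unit circle. Let $d_n=2^{-n}$, and let $a_n,b_n$ be the corresponding points of Proposition \ref{ps}. Put
\[
G_n(x)=e^{-1/d_n}\sum_{c\in\{\pm a_n,\pm b_n\}}\beta\Big(\frac{x-c}{d_n^2}\Big),\qquad F(x)=1-\sum_{n\ge n_0}\big(G_n(x)+G_n(x/d_n)\big).
\]
The supports are disjoint for large $n_0$. The series converges in every $C^k$, and $F\to1$ in $C^\infty$ as $n_0\to\infty$. Both $F$ and $F(d_n\,\cdot)$ satisfy the assumptions of Proposition \ref{ps} with $d=d_n$.

Applying the proposition to $F$ and passing to a subsequence gives (1), with concentration at $\pm\qi$.

For (2), apply it to $F(d_n\,\cdot)$ and transform the solution by $x\mapsto x/d_n$. We obtain solutions with coefficient $F$. Their function part is a Liouville bubble of scale comparable to $d_n$ at the origin, so $m(0)=4\pi$ by Theorem \ref{t2}. The four spinorial bubbles also tend to the origin. Near it,
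\[
\max u_n=\log\frac1{d_n}+O(1),\qquad\max|\psi_n|^2\ge\frac{c\,e^{1/d_n}}{d_n}.
\]
So the origin is of the second type.
\end{proof}

\section{Second type singularities in positive genus}\label{s6}

We call a solution with $\psi\not\equiv0$ \emph{nondegenerate} if the kernel of its linearization is the three dimensional tangent space of its $Sp(1)$-orbit.

Such solutions persist under perturbations for which the spinor equation keeps the form $\D\psi+(\text{real function})\psi=0$. Indeed, put $\psi c$ on the right side, with an unknown $c\in\operatorname{Im}\HH$, and restrict $\psi$ to a slice orthogonal to the orbit. The implicit function theorem applies to the enlarged system. Pairing with $\psi c$ gives $c=0$, because right multiplication by $c$ is skew and commutes with $\D$. The enlarged linearization stays invertible, so the new solution is again nondegenerate.

By conformal invariance, we may take $g$ flat near any chosen point.

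\begin{lem}\label{base}
If $M$ has positive genus, then \eqref{eq} has a nondegenerate solution for some smooth positive coefficient.
\end{lem}
\begin{proof}
\textbf{Step 1.} \emph{The uncoupled spinor equation.}
For a function $k$ on $\R^2$, put
\[
\Gamma(a,\lambda)=\int k(x)\frac{\lambda^2}{(\lambda^2+|x-a|^2)^2}\,dx.
\]
If $k\,dx$ is replaced by arc length on the unit circle, then $(0,1)$ is a critical point with Hessian $\operatorname{diag}(\pi/2,\pi/2,-\pi)$. By mollification, we find $0\le k\in C_c^\infty(\R^2)$ for which $\Gamma$ has a nondegenerate critical point.

Take a flat chart centred at a point of $M$. If $\ker\D\ne0$, choose the point so that some harmonic spinor does not vanish there. For small $\sigma$, consider $L_0$ with coefficient $F_1=1+\sigma^{1/2}k(x/\sigma)$, and the family
\[
w=\zeta U_{\sigma a,\,\sigma^{1/2}q}+\sigma^{1/6}\chi,\qquad\chi\in\ker\D.
\]
Here $(a,q,\chi)$ ranges over a fixed compact set with $q\ne0$. The linearization at the background is $2\D+o(1)$, so (H2) holds, as does (H1). The errors from $\zeta$, from $F_1-1$ and from the terms containing $\chi$ are all $O(\sigma^{1/2})$ in $L^{4/3}$. Thus (H3) holds with $\varepsilon=\sigma^{1/2}$ for all derivatives in $(a,q,\chi)$.

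Expand $|w|^4$, and use $\int|U|^2U=\pi\sigma^{1/2}q$ for the term linear in $\chi$. The terms of degree two and three in $\chi$ are $O(\sigma)$. We obtain, in $C^2$,
\[
E=-\pi+\sigma^{1/2}\Gamma(a,|q|^2)+\sigma^{2/3}G(q,\chi)+O(\sigma),\qquad G=4\pi\la q,\chi(0)\ra+\int_M|\chi|^4.
\]
If $\ker\D\ne0$, evaluation at $0$ is $\HH$-linear and nonzero, hence onto. So the convex function $G(q,\cdot)$ has a nonzero minimizer. Its Hessian there is positive definite, because nonzero harmonic spinors have isolated zeros. If $\ker\D=0$, the variable $\chi$ is absent.

By $Sp(1)$-invariance, we may restrict to real $q>0$. On this slice,
\[
\big(\sigma^{-1/2}\nabla_{a,q}E,\ \sigma^{-2/3}\nabla_\chi E\big)\longrightarrow\big(\nabla_{a,q}\Gamma,\ \nabla_\chi G\big)\quad\text{in }C^1.
\]
The limit has a zero with invertible block triangular Jacobian. Fix a small $\sigma$. Lemma \ref{red} gives a nondegenerate solution $\phi_1$ of $\D\phi+2F_1|\phi|^2\phi=0$.

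\medskip\noindent\textbf{Step 2.} \emph{Coupling to the function.}
If the genus is at least two, put $u=v+\log t$, $\psi=t^{-1/2}\phi$ and $F=tF_1$. Then \eqref{eq} becomes
\[
-\Delta v=2t^2e^{2v}-e^v|\phi|^2-K_g,\qquad\D\phi+te^v\phi+2F_1|\phi|^2\phi=0.
\]
At $t=0$, take $\phi=\phi_1$. The first equation is then solved by minimizing $\int(\frac12|\nabla v|^2+e^v|\phi_1|^2+K_gv)$, which is convex, and coercive because $\int K_g<0$. Its linearization $-\Delta+e^v|\phi_1|^2$ is invertible. The full linearization is block triangular, so this solution persists for small $t>0$.

On a torus, take $g$ flat and put $u=v+\log t$, $\psi=t^{1/2}\phi$ and $F=F_1/t$. The spinor equation is as above. With $N=2e^{2v}-e^v|\phi|^2$, the first equation for $t>0$ is equivalent to
\[
-\Delta v=t^2(N-\bar N),\qquad\bar N=0.
\]
At $t=0$, this is solved by the constant $v$ for which $2e^v$ is the mean of $|\phi_1|^2$. The linearization in $v$ is invertible, and we conclude as before.
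\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t4}}]
\textbf{Step 1.} \emph{The coefficient.}
Take the solution from Lemma \ref{base}, and a flat chart centred at a point $p$ where its spinor is nonzero. Change the coefficient inside a small disc $B_\delta$, keeping it between positive bounds independent of $\delta$ and smooth away from $p$, so that near $p=0$
\[
F(x)=1-\sum_{n\ge n_0}d_n^2\log^2d_n\sum_{j=2,3}\beta\Big(\frac{10(x-jd_n\qi)}{d_n}\Big).
\]
Here $d_n$ and $\beta$ are as in Section \ref{s5}. The supports are disjoint, so $F\in C^{1,\alpha}$ for all $\alpha<1$.

The change is small in $L^4$. By persistence in $W^{2,4}\times W^{1,4}$, for small $\delta$ there is a nondegenerate solution $(u_0,\psi_0)$ for $F$ with $b:=\psi_0(0)\ne0$. We now fix $F$.

\medskip\noindent\textbf{Step 2.} \emph{The reduced energy.}
Let $d=d_n$, and take
\[
x_1\in\overline B_{d/10}(3d\qi),\qquad x_2\in\overline B_{d/10}(2d\qi),\qquad y=x_1-x_2,
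\]
\[
q_1=-yb+dh_1,\qquad q_2=yb+dh_2,\qquad h_i\in\HH,\quad|h_i|\le|b|/4.
\]
Both scales are comparable to $\lambda=d^2$. Put $W=\zeta(U_1+U_2)$. As backgrounds we use $(u_0,\psi_0\xi)$ with $\xi\in Sp(1)$. By invariance, it suffices to find a critical point of $E$ on the slice $\xi=1$.

Conditions (H1) and (H2) hold. By \eqref{e1} and $|F-1|\le C|x|$, condition (H3) holds with $\varepsilon=d$ for the derivatives in $h=(h_1,h_2)$.

Expand $L(u_0,\psi_0+W)$ in $W$. The linear terms vanish. The quadratic terms other than $\int\la\D W,W\ra$ are $O(\int|W|^2)=O(d^2\ell)$. Since $\psi_0$ is Lipschitz and $\int|U_1|^2|U_2|+\int|U_2|^2|U_1|=O(\lambda^{3/2}\ell/d)$, the cubic term is
\[
4\int F\la|W|^2W,\psi_0\ra=4\pi\la q_1+q_2,b\ra+O(d^2\ell).
\]
The remaining terms are expanded by \eqref{e1} and \eqref{e2}, as in Section \ref{s5}. With a constant $C_1$, this gives
\[
E=C_1+\pi\big(F(x_1)+F(x_2)\big)+4\pi\Big(\la q_1+q_2,b\ra+\frac{\la q_1,yq_2\ra}{|y|^2}\Big)+O(d^2\ell).
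\]
Left multiplication by $y$ is skew, and $y^2=-|y|^2$. Substituting the $q_i$, we see that the terms of degree zero and one in $h$ cancel. Hence
\[
E=C_1+\pi\big(F(x_1)+F(x_2)\big)+4\pi\frac{d^2}{|y|^2}\la h_1,yh_2\ra+O(d^2\ell),
\]
where the remainder is estimated in $C^2$ with respect to $h$.

\medskip\noindent\textbf{Step 3.} \emph{A critical point.}
The quadratic form in $h$ is nondegenerate, with eigenvalues of absolute value comparable to $d$. So $\nabla_hE=0$ has a unique solution $h=O(d\ell)$, and it is smooth in $x_1,x_2$. At this solution,
\[
E=C_1+\pi\big(F(x_1)+F(x_2)\big)+O(d^2|\log d|).
\]
The sum $F(x_1)+F(x_2)$ equals $2$ at the centres of the two discs. It is at most $2-d^2\log^2d$ if either point is on the boundary. Hence the maximum over $x_1,x_2$ is interior for large $n$.

Lemma \ref{red} gives solutions $(u_n,\psi_n)=(u_0,\psi_0+W)+O(d_n)$ in $\mathcal X$. Both bubbles concentrate at $p$, and each carries the energy $\pi$. This proves the theorem.
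\end{proof}

\end{document}
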